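\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dilations and von Neumann inequality on curves]{Isometric dilations and von Neumann inequality on curves for commuting contractions}
\author{Claude}
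\date{Autonomous unpublished manuscript}

\begin{abstract}
Barik, Das and Sarkar proved that the finite rank members of a class $\clp_n(\clh)$ of commuting contractions have explicit isometric dilations and satisfy the von Neumann inequality on an algebraic hypersurface. We construct explicit dilations for a larger class, with no rank assumption. For matrices in this class without unimodular eigenvalues, we replace the hypersurface by a distinguished curve. Such a curve also exists for $rT$, $0<r<1$, whenever $T$ is a tuple of matrices with an isometric dilation. This fails at $r=1$: for every $n\geq3$ there is an $n$-tuple of matrices which has an isometric dilation but satisfies the von Neumann inequality on no proper algebraic subvariety of the closed polydisc.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq 3$ and $\clt^n(\clh)$ is the set of $n$-tuples of commuting contractions on a Hilbert space $\clh$. A tuple $U$ of commuting isometries (unitaries) is an \emph{isometric (unitary) dilation} of $T\in\clt^n(\clh)$ if, for some isometry $\Pi$,
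\[
T^k=\Pi^*U^k\Pi\qquad(k\in\Z_+^n).
\]
Commuting isometries extend to commuting unitaries, so either kind of dilation yields the other. We say that $T$ \emph{dilates over} an algebraic set $V\subseteq\C^n$ if it has a unitary dilation with joint spectrum in $V$. This implies the refined von Neumann inequality
\begin{equation}\label{vn}
\|p(T)\|\leq\sup\{|p(z)|:z\in V\cap\overline{\D}^n\}\qquad(p\in\C[z_1,\dots,z_n]),
\end{equation}
and its version for matrix polynomials. By a \emph{distinguished curve} we mean an algebraic set of pure dimension one, possibly reducible, contained in $\D^n\cup\T^n\cup(\C\setminus\overline\D)^n$. For such a set the supremum in \eqref{vn} can be taken over $V\cap\D^n$.

Every commuting pair of contractions has a dilation \cite{An}. Agler and McCarthy \cite{AM} showed that a pair of matrices without unimodular eigenvalues even satisfies \eqref{vn} on a distinguished curve. For three operators a dilation need not exist \cite{Par,Var}, so positivity conditions are imposed; see \cite{GKVW,BDHS,BDS,BD,DP}.

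Our starting point is the theorem of Barik, Das and Sarkar \cite{BDS}. Write $C_l(X)=T_lXT_l^*$, and call $T_l$ \emph{pure} if $T_l^{*N}\to0$ strongly. Their class $\clp_n(\clh)$, modelled on the lifting theorem of \cite{BLTT}, consists of those $T$ for which $T_1,\dots,T_{n-1}$ are pure and $I-T_nT_n^*=G_1+\dots+G_{n-1}$, where $G_i\geq0$ and
\begin{equation}\label{P}
\Delta_n:=\prod_{s<n}(I-C_s)(I)\geq0,\qquad
\Delta_i:=\prod_{s<n,\ s\neq i}(I-C_s)(G_i)\geq0\quad(i<n).
\end{equation}
When all the $\Delta_l$ have finite rank, they construct an isometric dilation and prove \eqref{vn} on a hypersurface. They leave open the construction of dilations without the rank assumption.

Curves have since been obtained under other hypotheses. Das and Panja \cite{DP} treat tuples with finite defects and pure product such that $(I-C_i)(I-C_j)(I)=0$ for $i\neq j$. Pal \cite{Pal} treats dilations in which $U_1\cdots U_n$ is the minimal dilation of $T_1\cdots T_n$. He also asks which tuples of matrices satisfy \eqref{vn} on a distinguished variety. The natural guess is that, unimodular eigenvalues aside, the existence of a dilation is enough.

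We work with the following class. For $X\geq0$ put
\[
\Sigma_l(X)=\sum_{k\in\Z_+^n,\ k_l=0}T^kXT^{*k}.
\]

\begin{defn}\label{defQ}
A tuple $T\in\clt^n(\clh)$ belongs to $\clq_n(\clh)$ if there are a partition of $\{1,\dots,n\}$ into nonempty sets $A,B$ and positive operators $\Delta_1,\dots,\Delta_n$ such that $T_i$ is pure for $i\in A$, each series $\Sigma_l(\Delta_l)$ converges strongly, and
\begin{gather}
\sum_{i\in A}(I-C_i)(\Delta_i)=\sum_{j\in B}(I-C_j)(\Delta_j),\label{balance}\\
\sum_{j\in B}\Sigma_j(\Delta_j)=I.\label{norm}
\end{gather}
It has \emph{finite rank} if the $\Delta_l$ can be chosen of finite rank.
\end{defn}

The class $\clp_n(\clh)$ falls under the case $B=\{n\}$. \emph{Our main results are the following.}

\begin{enumerate}
\item[(i)] Every $T\in\clq_n(\clh)$ has an explicit unitary dilation (Theorem \ref{dilation}). If $T$ has finite rank, it dilates over a determinantal hypersurface (Theorem \ref{hyper}).
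\item[(ii)] If $T\in\clq_n(\clh)$ consists of matrices without unimodular eigenvalues, then $T$ dilates over a distinguished curve (Theorem \ref{curve}).
\item[(iii)] If $T$ is any tuple of matrices with an isometric dilation and $0<r<1$, then $rT$ dilates over a distinguished curve (Theorem \ref{interior}).
\item[(iv)] For every $n\geq3$, some $n$-tuple of matrices without unimodular eigenvalues has an isometric dilation but violates \eqref{vn} for every algebraic set $V\neq\C^n$ (Theorem \ref{counter}).
\end{enumerate}

Thus (i) removes the rank assumption from the dilation theorem of \cite{BDS}, and for matrices (ii) lowers the dimension of the variety from $n-1$ to $1$. By (iv), the guess above is false even with hypersurfaces in place of curves, and the range of $r$ in (iii) is optimal.

Section 2 compares $\clq_n(\clh)$ with earlier classes, and Section 3 contains two lemmas. The dilation is constructed in Section 4, the varieties in Section 5, and the counterexample in Section 6.

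\section{Examples}

If $T_s$ is pure for each $s$ in a set $J$, then summing over cubes and telescoping gives
\begin{equation}\label{tele}
\sum_{k\in\Z_+^J}T^k\Big(\prod_{s\in J}(I-C_s)(X)\Big)T^{*k}=X .
\end{equation}

\begin{propn}\label{classes}
\textup{(a)} $\clp_n(\clh)\subseteq\clq_n(\clh)$, with the operators $\Delta_l$ of \eqref{P}.

\textup{(b)} Suppose all $T_l$ are pure, $\sum_{i\in A}G_i=\sum_{j\in B}G_j=I$ for a partition $A,B$, and $\Delta_l:=\prod_{s\neq l}(I-C_s)(G_l)\geq0$ for all $l$. Then $T\in\clq_n(\clh)$.
\end{propn}

\begin{proof}
(a) Take $B=\{n\}$. Both sides of \eqref{balance} equal $\prod_{s=1}^n(I-C_s)(I)$. By \eqref{tele}, $\Sigma_n(\Delta_n)=I$, and for $i<n$,
\[
\Sigma_i(\Delta_i)=\sum_{p\geq0}C_n^p(G_i)\leq\sum_{p\geq0}C_n^p(I-T_nT_n^*)\leq I.
\]
(b) Again both sides of \eqref{balance} equal $\prod_{s=1}^n(I-C_s)(I)$, and $\Sigma_l(\Delta_l)=G_l$ by \eqref{tele}.
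\end{proof}

\begin{ex}
Consider $L^2$ of the compact group $\{z\in\T^4:z_1z_2=z_3z_4\}$. Let $\clh$ be the $14$-dimensional span of the monomials of degree at most two, and let $T$ be the compression of $(M_{z_1},\dots,M_{z_4})$ to $\clh$. Write $[f]$ for the projection onto $\C f$, and take
\[
A=\{1,2\},\quad B=\{3,4\},\quad \Delta_1=\Delta_3=[1],\quad\Delta_2=[z_1],\quad\Delta_4=[z_3].
\]
Both sides of \eqref{balance} equal $[1]-[z_1z_2]$. Every monomial has a unique representative not divisible by $z_3z_4$, which gives \eqref{norm}. Hence $T\in\clq_4(\clh)$. On the other hand,
\[
\prod_{s\neq1}(I-C_s)(I)=[1]+[z_1]+[z_1^2]-[z_1z_2]\not\geq0 .
\]
By symmetry, no three of the $T_l$ satisfy Szeg\H{o} positivity. So no reordering of $T$ lies in $\clp_4(\clh)$, or in the classes of \cite{BDHS,BD,DP}.
\end{ex}

\section{Preparatory Results}

We write $m$ for normalized Haar measure on a torus, $A(\D^n)$ for the polydisc algebra, and $Z(q)$ for the zero set of $q$. The lattice $\Z^n$ has the standard basis $e_1,\dots,e_n$ and the coordinatewise order.

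Let $\Omega$ be a unitary on $\clf=\clf_1\oplus\dots\oplus\clf_n$, and let $P_l$ be the projection onto $\clf_l$. Identify $\clf$ with the constants in $L^2_\clf(\T^n)$, and on this space define the multiplication operators
\begin{equation}\label{WY}
W(\omega)=\Big(\sum_l\omega_lP_l\Big)\Omega,\qquad Y_l(\omega)=\omega_lW(\omega)^*\qquad(\omega\in\T^n).
\end{equation}
The $Y_l$ are commuting unitaries, and $W^*W=I$ gives
\begin{equation}\label{relation}
x=\sum_lY_lP_l\Omega x\qquad(x\in\clf).
\end{equation}

\begin{lemma}\label{orth}
Let $p,q\in\Z^n$. Then $Y^p\clf_s\perp Y^q\clf_t$ unless $(p,s)=(q,t)$, or $p\geq q+e_s$, or $q\geq p+e_t$.
\end{lemma}

\begin{proof}
By symmetry, assume $d=\sum_l(p_l-q_l)\geq0$. For $x\in\clf_s$ and $y\in\clf_t$,
\[
\langle Y^px,Y^qy\rangle=\langle\omega^{p-q}x,P_sW^dy\rangle .
\]
If $d=0$, this vanishes unless $(p,s)=(q,t)$. If $d>0$, then $P_sW^dy$ is a polynomial divisible by $\omega_s$, so the inner product vanishes unless $p-q\geq e_s$.
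\end{proof}

Next let $\theta_l$, $l\in J$, be finite Blaschke products with $\theta_l(0)=0$. Put $K_l=H^2\ominus\theta_lH^2$ and $K_J=\bigotimes_{l\in J}K_l$. These spaces contain the constants. Let $\Gamma_J$ be the set of $z\in\C^J$ at which all the $\theta_l(z_l)$ have a common value $s_J(z)\in\C\cup\{\infty\}$. The map $s_J$ is open and has finite fibres. Hence $\Gamma_J$ has pure dimension one, and $s_J$ omits only finitely many values on each irreducible component. Each $|z_l|-1$ has the sign of $|s_J(z)|-1$, so $\Gamma_J$ is a distinguished curve.

\begin{lemma}\label{clark}
There is a nonatomic probability measure $\lambda_J$ on $\Gamma_J\cap\T^J$ such that
\[
\int f\bar g\,d\lambda_J=\int f\bar g\,dm\qquad(f\in A(\D^J),\ g\in K_J).
\]
\end{lemma}

\begin{proof}
For $\tau\in\T$ let $\sigma_{l,\tau}=\sum_{\theta_l(\zeta)=\tau}|\theta_l'(\zeta)|^{-1}\delta_\zeta$. By Clark's theorem \cite{Cl}, restriction is an isometry from $K_l$ to $L^2(\sigma_{l,\tau})$. Set
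\[
\lambda_J=\int_\T\bigotimes_{l\in J}\sigma_{l,\tau}\,dm(\tau).
\]
Its image under $s_J$ is $m$, so it is a nonatomic probability measure. Let $f=u\prod_l\theta_l^{p_l}$ with $u\in K_J$ and $p\in\Z_+^J$. Both integrals equal $\langle u,g\rangle$ if $p=0$, and both vanish otherwise. The Toeplitz operator with symbol $\bar\theta_l$ lowers the degree of a polynomial, so every polynomial is a finite sum of such functions $f$. The result follows by density.
\end{proof}

A \emph{representing measure} for $T$ is a positive operator measure $\mu$ on $\T^n$ with $\int z^k\,d\mu=T^k$ for $k\in\Z_+^n$. By Naimark's theorem, $T$ dilates over $V$ exactly when it has a representing measure carried by $V\cap\T^n$.

\section{Dilations of tuples in $\clq_n(\clh)$}

Let $T\in\clq_n(\clh)$ and $\clf_l=\overline{\operatorname{ran}}\,\Delta_l$. Regard $F_l=\Delta_l^{1/2}$ as a map from $\clh$ into $\clf=\bigoplus_l\clf_l$. By \eqref{balance}, the formula
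\begin{equation}\label{Omega}
\Omega\Big(\sum_{i\in A}F_iT_i^*h+\sum_{j\in B}F_jh\Big)=\sum_{i\in A}F_ih+\sum_{j\in B}F_jT_j^*h\qquad(h\in\clh)
\end{equation}
defines an isometry between subspaces of $\clf$. Extend it to a unitary on $\clf$, enlarging $\clf_1$ if necessary. In the finite rank case no enlargement is needed.

This first step is the lurking isometry argument used in \cite{BLTT,BDS}. We do not pass to a transfer function, however, since it need not be inner in infinite rank. We use the translations of the lattice system defined by $\Omega$ instead. That point of view comes from multidimensional scattering theory; compare \cite{BSV,SV}.

\begin{thm}\label{dilation}
Let $T\in\clq_n(\clh)$. With $Y_l$ as in \eqref{WY}, put $U_i=Y_i^*$ for $i\in A$ and $U_j=Y_j$ for $j\in B$. Then
\[
\Pi h=\sum_{j\in B}\ \sum_{k\in\Z_+^n,\ k_j=0}U^kF_jT^{*k}h
\]
defines an isometry $\Pi:\clh\to L^2_\clf(\T^n)$, and $T^k=\Pi^*U^k\Pi$ for all $k\in\Z_+^n$.
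\end{thm}

\begin{proof}
Let $\tilde k$ be obtained from $k$ by changing the signs of the coordinates in $A$, so that $U^k=Y^{\tilde k}$. Fix $h$. For $k\in\Z_+^n$, $i\in A$ and $j\in B$, put
\[
\xi_i(k)=U^{k-e_i}F_iT^{*k}h\in Y^{\tilde k+e_i}\clf_i,\qquad
\xi_j(k)=U^kF_jT^{*k}h\in Y^{\tilde k}\clf_j .
\]
By Lemma \ref{orth}, the spaces $U^k\clf_j$ with $j\in B$, $k\geq0$ and $k_j=0$ are mutually orthogonal. So $\Pi$ is an isometry by \eqref{norm}.

Apply \eqref{relation} and \eqref{Omega} with $T^{*k}h$ in place of $h$, and multiply by $U^k$. This gives
\begin{equation}\label{div}
\sum_{s\in B}\big(\xi_s(k)-\xi_s(k+e_s)\big)=\sum_{i\in A}\big(\xi_i(k)-\xi_i(k+e_i)\big).
\end{equation}
We claim that
\begin{equation}\label{claim}
\langle\Pi h,U^ly\rangle=\langle F_jT^{*l}h,y\rangle\qquad(l\in\Z_+^n,\ j\in B,\ y\in\clf_j).
\end{equation}
If $l_j=0$, this follows from the orthogonality just noted. Suppose $l_j>0$, and take $N>\max_sl_s$. Put $N_j=l_j$ and $N_s=N$ for $s\neq j$. Let $\Lambda$ be the box $\{k:0\leq k_s<N_s\text{ for all }s\}$, and set
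\[
\alpha_s=\sum_{k\in\Lambda,\ k_s=0}\xi_s(k),\qquad
\beta_s=\sum_{k\in\Lambda,\ k_s=0}\xi_s(k+N_se_s).
\]
Summing \eqref{div} over $\Lambda$ gives
\[
\sum_{s\in B}\alpha_s=\sum_{s\in B}\beta_s+\sum_{i\in A}(\alpha_i-\beta_i).
\]
We pair the right side with $U^ly\in Y^q\clf_j$, where $q=\tilde l$, and use Lemma \ref{orth}.

\begin{itemize}
\item Each term of $\alpha_i$, $i\in A$, lies in some $Y^p\clf_i$ with $p_j<q_j$ and $p_i=1>q_i$. It contributes zero.
\item Each term of $\beta_s$, $s\in B\setminus\{j\}$, lies in some $Y^p\clf_s$ with $p_j<q_j$ and $p_s=N>q_s$. It contributes zero.
\item Each term of $\beta_j$ lies in some $Y^p\clf_j$ with $p_j=q_j$. Only $p=q$ contributes, and it gives $\langle F_jT^{*l}h,y\rangle$.
\item For $i\in A$ the terms of $\beta_i$ are mutually orthogonal. Hence
$\|\beta_i\|^2\leq\|\Sigma_i(\Delta_i)\|\,\|T_i^{*N}h\|^2\to0$ as $N\to\infty$.
\end{itemize}

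The left side converges to the sum of those terms of $\Pi h$ with $k_j<l_j$. Any other term lies in some $Y^p\clf_s$ with $s\in B\setminus\{j\}$, $p_s=0\leq q_s$ and $p_j\geq q_j$, so it is orthogonal to $U^ly$. This proves \eqref{claim}.

Finally, for $l\in\Z_+^n$ and $h'\in\clh$, \eqref{claim} and \eqref{norm} give
\[
\langle\Pi h,U^l\Pi h'\rangle=\sum_{j\in B}\sum_{k_j=0}\langle F_jT^{*(k+l)}h,F_jT^{*k}h'\rangle=\langle T^{*l}h,h'\rangle.\qedhere
\]
\end{proof}

Purity can be removed too, at the cost of the explicit formula.

\begin{cor}
Let $T\in\clt^n(\clh)$. Suppose that $\sum_{i\in A}G_i=\sum_{j\in B}G_j=I$ for a partition $A,B$, and that $\prod_{s\in J}(I-C_s)(G_l)\geq0$ for every $l$ and every set $J\not\ni l$, including the empty set. Then $T$ has a unitary dilation.
\end{cor}

\begin{proof}
Since $I-r^2C_s=(1-r^2)I+r^2(I-C_s)$, Proposition \ref{classes}(b) gives $rT\in\clq_n(\clh)$ for $0<r<1$. Letting $r\to1$, we see that $T$ satisfies the von Neumann inequality for matrix polynomials. By Arveson's theorem \cite{Ar}, this is equivalent to having a unitary dilation.
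\end{proof}

If $G_p=G_q=I$ for one $p\in A$ and one $q\in B$, the hypothesis is Brehmer positivity of two $(n-1)$-subtuples. That case is due to Barik and Das \cite{BD}.

\section{von Neumann inequality on hypersurfaces and curves}

For a finite rank $T\in\clq_n(\clh)$, put
\begin{gather*}
E_A(z)=\sum_{i\in A}z_iP_i+\sum_{j\in B}P_j,\qquad E_B(z)=\sum_{i\in A}P_i+\sum_{j\in B}z_jP_j,\\
q(z)=\det\big(E_A(z)-E_B(z)\Omega\big).
\end{gather*}
If $E_B^{-1}E_A$ or $E_A^{-1}E_B$ is a strict contraction at $z$, then $q(z)\neq0$. Thus
\begin{equation}\label{stable}
q\text{ has no zeros in }\D^A\times(\C\setminus\overline\D)^B\text{ or in }(\C\setminus\overline\D)^A\times\D^B.
\end{equation}

\begin{thm}\label{hyper}
A finite rank $T\in\clq_n(\clh)$ dilates over $Z(q)$. The polynomial $q$ is nonzero and has degree at most $\operatorname{rank}\Delta_l$ in $z_l$.
\end{thm}

\begin{proof}
The assertions about $q$ follow from its definition and \eqref{stable}. Let $x$ be an eigenvector of $W(\omega)$ with eigenvalue $\tau$. Then $U_l(\omega)x=z_lx$, where $z_i=\tau\bar\omega_i$ for $i\in A$ and $z_j=\bar\tau\omega_j$ for $j\in B$. Moreover
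\[
x=\bar\tau W(\omega)x=E_A(z)^{-1}E_B(z)\Omega x,
\]
so $q(z)=0$. These eigenvectors span $\clf$ for each $\omega$. Hence $q(U)=0$.
\end{proof}

\begin{rem}
In infinite dimensions neither the dimension $n-1$ nor the rank hypothesis can be removed. On $H^2(\D^{n-1})$, the tuple $(M_{z_1},\dots,M_{z_{n-1}},M_{\varphi(z_1)})$ is in $\clp_n$ whenever $\|\varphi\|_\infty\leq1$, with $G_1=I-T_nT_n^*$. For $\varphi(\zeta)=\zeta$ it has finite rank, and \eqref{vn} forces $V\supseteq Z(z_n-z_1)$. For $\varphi(\zeta)=e^{\zeta-1}$ no nonzero polynomial annihilates it, so \eqref{vn} forces $V=\C^n$.
\end{rem}

For matrices, the hypersurface can be cut down to a curve.

\begin{thm}\label{curve}
Let $\dim\clh<\infty$ and $T\in\clq_n(\clh)$, and suppose that no $T_l$ has a unimodular eigenvalue. Choose finite Blaschke products with $\theta_l(0)=0$ and $\theta_l(T_l)=0$. Then $T$ dilates over a distinguished curve contained in
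\[
V=(\Gamma_A\times\Gamma_B)\cap Z(q).
\]
\end{thm}

\begin{proof}
Each irreducible component of $\Gamma_A\times\Gamma_B$ is a product of two curves and contains points with $|s_A|<1<|s_B|$. So $\dim V\leq1$ by \eqref{stable}. Let $\lambda=\lambda_A\times\lambda_B$. All but finitely many fibres of $V\to\Gamma_A$ are finite, and $\lambda_A,\lambda_B$ are nonatomic. Hence $\lambda(V)=0$.

For $z\in\T^n$ define
\begin{gather*}
R=\prod_l(I-z_lT_l^*)^{-1},\qquad R_l=(I-z_lT_l^*)R,\qquad X=E_B\Omega E_A^{-1},\\
\Psi_A=\sum_{i\in A}F_iR_i,\qquad\Psi_B=\sum_{j\in B}F_jR_j,\qquad
\Xi=\Big(\sum_{i\in A}z_iF_iT_i^*+\sum_{j\in B}F_j\Big)R.
\end{gather*}
The matrix $X$ is unitary, and $I-X$ is invertible off $Z(q)$. By \eqref{Omega},
\begin{equation}\label{cob}
(I-X)\Xi=\Psi_B-\Psi_A.
\end{equation}
Since $\theta_l(T_l)=0$, the entries of $(I-z_lT_l^*)^{-1}$ lie in $K_l$. So the entries of $R$ and of each $R_l$ lie in $K_A\otimes K_B$.

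Let $f$ be a polynomial and $p\geq1$. We have
\begin{equation}\label{vanish}
\int f\,\Psi_B^*X^p\Psi_B\,d\lambda=0,\qquad\int f\,\Psi_A^*X^{*p}\Psi_B\,d\lambda=0.
\end{equation}
To see the first identity, fix the variables in $A$. The integrand has the form $\sum_{j\in B}R_j^*z_jH_j$, where the entries of $H_j$ are in $A(\D^B)$. Lemma \ref{clark} lets us replace $\lambda_B$ by $m$. The integral then vanishes, because $R_j$ does not depend on $z_j$. The second identity follows in the same way on fixing the variables in $B$, since $X^*=E_A\Omega^*E_B^{-1}$.

For $0<t<1$ consider the Poisson kernel
\[
\mathsf P_t=\sum_{p\in\Z}t^{|p|}X^p=(1-t^2)(I-tX^*)^{-1}(I-tX)^{-1}\geq0
\]
and the positive measure $d\mu_t=\Psi_B^*\mathsf P_t\Psi_B\,d\lambda$. From \eqref{vanish}, \eqref{cob} and $\Psi_A^*\Psi_B=0$ we get
\[
\int f\,d\mu_t=\int f\,\Xi^*(I-X^*)(I-tX^*)^{-1}\Psi_B\,d\lambda .
\]
The matrix $(I-X^*)(I-tX^*)^{-1}$ has norm at most $2$ and tends to $I$ off $Z(q)$, hence $\lambda$-a.e. Using Lemma \ref{clark} for $A$ and for $B$, we obtain, for $k\in\Z_+^n$,
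\[
\lim_{t\to1}\int z^k\,d\mu_t=\sum_{j\in B}\int z^kR^*\Delta_jR_j\,dm=T^k\sum_{j\in B}\Sigma_j(\Delta_j)=T^k.
\]
So any weak$^*$ cluster point $\mu$ of $\mu_t$ is a representing measure for $T$. It is carried by $V$, because $\mathsf P_t\to0$ locally uniformly off $Z(q)$.

The marginals of $\mu$ have summable Fourier coefficients, so $\mu$ gives no mass to any set $\{z_l=c\}$. Hence $\mu$ is carried by the union $V'$ of those components of $V$ on which no coordinate is constant. On these curves $s_A$ and $s_B$ are open maps. If exactly one of $|s_A|,|s_B|$ were equal to $1$ at a point of $V'$, a nearby point would contradict \eqref{stable}. Using \eqref{stable} once more, $|s_A|-1$ and $|s_B|-1$ have the same sign on $V'$. Thus $V'$ is distinguished.
\end{proof}

After an arbitrarily small scaling, no positivity condition beyond the existence of a dilation is needed.

\begin{thm}\label{interior}
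Let $\dim\clh<\infty$, let $T\in\clt^n(\clh)$ have an isometric dilation, and let $0<r<1$. Then $S=rT$ dilates over a distinguished curve.
\end{thm}

\begin{proof}
Convolve a representing measure for $T$ with the Poisson kernel of radius $r$ in each variable. This gives a matrix function $\rho$ on $\T^n$ with
\[
\rho\geq\Big(\frac{1-r}{1+r}\Big)^nI,\qquad\|\hat\rho(k)\|\leq r^{|k_1|+\dots+|k_n|},
\]
and $\int f\rho\,dm=f(S)$ for $f\in A(\D^n)$.

Choose finite Blaschke products $\vartheta_l$ with $\vartheta_l(0)=0$ and $\vartheta_l(S_l)=0$. We use the notation of Lemma \ref{clark} with $\theta_l=\vartheta_l^N$ and $J=\{1,\dots,n\}$. Let $\pi_l$ be the orthogonal projection of $L^2(\T)$ onto $K_l+\overline{K_l}$. It commutes with complex conjugation, and on $H^2$ it is the projection onto $K_l$. We have $\pi_l\zeta^p=\zeta^p$ for $|p|<N$. The reproducing kernel of $K_l$ at $\zeta\in\T$ has squared norm $N|\vartheta_l'(\zeta)|$, so $\|\pi_l\zeta^p\|_\infty=O(N^{1/2})$ uniformly in $p$.

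Apply $\pi=\bigotimes_l\pi_l$ to the entries of $\rho$. Then $\pi\rho$ is self-adjoint and $\|\pi\rho-\rho\|_\infty=O(N^{n/2}r^N)$. So $\pi\rho\geq0$ for large $N$. Its entries are finite sums of products $u\bar v$ with $u,v\in K_J$. For a polynomial $f$, Lemma \ref{clark} therefore gives
\[
\int f\,(\pi\rho)\,d\lambda_J=\int f\,(\pi\rho)\,dm=\int(\pi f)\rho\,dm=(\pi f)(S)=f(S).
\]
The last step uses $f-\pi f\in\sum_l\theta_l(z_l)A(\D^n)$. Thus $S$ dilates over $\Gamma_J$.
\end{proof}

\section{Dilatable matrices with no algebraic spectral set}

The counterexample comes from an extremal problem in one variable whose solution is transcendental. We first set up this problem, then prove the transcendence, and finally build the matrices.

Consider the cubic forms
\[
\phi(z,w)=\tfrac12zw(z+w),\qquad\psi(z,w)=-\tfrac18(z+w)(z-w)^2.
\]
They span the symmetric binary cubics. On $\T^2$ we have $\psi=\eta\phi$ and $|\phi|^2=1-\eta$, where $\eta=|z-w|^2/4$. So the supremum norm of $a\phi+b\psi$ on $\T^2$ is
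\[
N(a,b)=\max_{0\leq\eta\leq1}\sqrt{1-\eta}\,|a+b\eta|.
\]
Let $N^*$ be the dual norm for the pairing $au+bv$.

Suppose $N(a,b)=1$. The \emph{contact set} is the zero set in $[0,1]$ of the polynomial $1-(1-\eta)|a+b\eta|^2$. This polynomial has degree at most three, is nonnegative on $[0,1]$, and equals $1$ at $\eta=1$. So the contact set has at most one nonzero point, and it contains $0$ exactly when $|a|=1$.

Call $(u,v)$ a \emph{dual pair} for $(a,b)$ if
\[
u=\int\frac{d\pi(\eta)}{a+b\eta},\qquad v=\int\frac{\eta\,d\pi(\eta)}{a+b\eta}
\]
for a probability measure $\pi$ on the contact set. Then $au+bv=1$. By the Hahn--Banach theorem in $C[0,1]$, every $(u,v)$ with $N^*(u,v)=1=au+bv$ is a dual pair.

\begin{lemma}\label{contact}
Let $(u,v)$ be a dual pair for $(a,b)$, with $v\neq0$.

\textup{(I)} If $|a|=1$, there is a number $\sigma$ with
\[
\sigma^2=-a/b,\qquad\sigma+\bar\sigma=1,\qquad bv/\sigma\in\mathbb R.
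\]
Moreover $b/a\in\Lambda:=\{\rho e^{it}:1\leq\rho\leq4,\ \pi/3\leq t\leq5\pi/3\}$.

\textup{(II)} If $|a|<1$, the contact set is the single point $\eta=v/u\in(0,1)$, and
\[
u=\frac1{a+b\eta},\qquad|u|^2=1-\eta,\qquad2\re(bu)=\frac1{1-\eta}.
\]
\end{lemma}

\begin{proof}
Since $v\neq0$, there is a contact point $\eta_0\in(0,1)$. In (II) it is the only one, and the last identity says that the derivative of $(1-\eta)|a+b\eta|^2$ vanishes there.

In (I), put $\beta=b/a$. Then
\[
1-(1-\eta)|1+\beta\eta|^2=|\beta|^2\eta(\eta-\eta_0)^2.
\]
Setting $\eta=1$ gives $|\beta|(1-\eta_0)=1$. The coefficient of $\eta$ then gives $1-2\re\beta=(|\beta|-1)^2$. With $\tau=\beta/|\beta|$, this says $|\beta|=|1-\tau|^2$, and so $\beta=-(1-\tau)^2$. As $|\beta|>1$, we get $\beta\in\Lambda$.

Take $\sigma=1/(1-\tau)$, which satisfies the first two identities. Also $1+\beta\eta_0=1+\beta-\tau=\tau(1-\tau)$. Hence $bv$ is a real multiple of
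\[
\frac{\beta}{1+\beta\eta_0}=1-\bar\tau=\frac{\sigma}{|\sigma|^2}.\qedhere
\]
\end{proof}

The next lemma produces an extremal disc in the unit ball of $N$, together with its dual map in the sense of Lempert \cite{Le}.

\begin{lemma}\label{disc}
There are functions with $a,b,u_0,\zeta v_0\in H^\infty(\D)$ such that:
\begin{enumerate}
\item $N(a,b)\leq1$ on $\D$, $0<a(0)<1$, and $b$ has a simple zero at $0$;
\item $v_0$ has a pole at $0$, and $N^*(u_0,v_0)=1=au_0+bv_0$ a.e.\ on $\T$;
\item the set $E=\{\zeta\in\T:|a(\zeta)|=1\}$ satisfies $0<m(E)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$. Among analytic pairs with $N(a,b)\leq1$, $a(0)=r$, $b(0)=0$ and $b'(0)\geq0$, choose one maximizing $b'(0)$. The pair $(r,\varepsilon\zeta)$ shows that $b'(0)>0$.

The triples $(f(0),g(0),g'(0))$, for analytic pairs with $N(f,g)\leq1$, form the unit ball of a norm on $\C^3$. The point $(r,0,b'(0))$ is on its boundary. So there is a functional
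\[
L(f,g)=c_0f(0)+c_1g(0)+c_2g'(0)\quad\text{with}\quad\|L\|=1=L(a,b).
\]
Here $c_2\neq0$, since $|c_0r|\leq r<1$. By the Hahn--Banach and F.~and M.~Riesz theorems,
\[
L(f,g)=\int(fu_0+gv_0)\,dm,\qquad u_0,\ \zeta v_0\in H^1,\qquad\int N^*(u_0,v_0)\,dm=1,
\]
and $v_0$ has residue $c_2$ at $0$. Now $L(a,b)=1$ forces $au_0+bv_0=N^*(u_0,v_0)$ a.e. This function is nonnegative and lies in $H^1$, so it is the constant $1$. This proves (1), (2) and the boundedness of $u_0,v_0$ on $\T$. In particular, Lemma \ref{contact} applies a.e.

If $m(E)=0$, then $2\re(bu_0)\geq1$ a.e.\ by (II). This is impossible, since $bu_0\in H^\infty$ vanishes at $0$.

Suppose $m(E)=1$. Then $b/a\in\Lambda$ a.e.\ by (I). By Runge's theorem there is a polynomial $P$, independent of $r$, with $P(0)=1$ and $|P|\leq1/2$ on $\Lambda$. If $c$ is its Lipschitz constant on $4\overline\D$, then
\[
1=\int P(b)\,dm\leq\tfrac12+4c\|a-1\|_2=\tfrac12+4c\sqrt{2-2r}.
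\]
Taking $r$ close to $1$ excludes this.
\end{proof}

We need $d=\lfloor(n-1)/2\rfloor$ copies of this disc; for $n=3,4$ only the first is used. They are
\[
a_j=a\circ\gamma_j,\qquad b_j=b\circ\gamma_j,\qquad E_j=\gamma_j^{-1}(E)\qquad(1\leq j\leq d),
\]
where $\gamma_1(\zeta)=\zeta$ and $\alpha_1=0$. For $j\geq2$, choose $\alpha_j\in\D\setminus\{0\}$ which is not a zero of $a_ib_i$ for any $i<j$, and let
\[
\gamma_j(\zeta)=\zeta^{p_j}\frac{\zeta-\alpha_j}{1-\bar\alpha_j\zeta}.
\]
This map preserves $m$, and its nonzero integer powers tend weakly to $0$ in $L^2$ as $p_j\to\infty$. Hence $1_E\circ\gamma_j\to m(E)$ weakly. Taking the $p_j$ successively large, we arrange that
\begin{equation}\label{indep}
m(E_1'\cap\dots\cap E_d')>0\quad\text{whenever each }E_j'\in\{E_j,\T\setminus E_j\}.
\end{equation}

Let $\fN$ be the field of quotients of $H^\infty(\D)$, viewed as a field of functions on $\T$. An element of $\fN$ which vanishes on a set of positive measure is zero. Let
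\[
\fK=\{f\in\fN:\bar f\in\fN\}
\]
be the subfield of pseudocontinuable functions \cite{DSS}. It is closed under conjugation. It contains the rational functions and the real-valued elements of $\fN$.

\begin{lemma}\label{trans}
Let $u_j,v_j\in\fN$ with $v_j\neq0$, and suppose $(u_j,v_j)$ is a dual pair for $(a_j,b_j)$ a.e., for $1\leq j\leq d$. Then $u_1,v_1,\dots,u_d,v_d$ are algebraically independent over $\fK$.
\end{lemma}

\begin{proof}
The function $S_j=-a_j/b_j$ has a simple pole at $\alpha_j$, where $S_1,\dots,S_{j-1}$ are regular and nonzero. So no nonempty product of distinct $S_j$ is a square in $\fN$. Consequently
\[
\fL=\fN[\sigma_1,\dots,\sigma_d]/(\sigma_j^2-S_j:1\leq j\leq d)
\]
is a field. It has automorphisms over $\fN$ changing the sign of any one $\sigma_j$. Put $\kappa_j=b_jv_j/\sigma_j\neq0$. Since $a_ju_j+b_jv_j=1$,
\begin{equation}\label{uv}
u_j=(1-\kappa_j\sigma_j)/a_j,\qquad v_j=-\kappa_j\sigma_j^3/a_j.
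\end{equation}
In this proof $a,\kappa,\sigma,u,v$ denote $d$-tuples.

\emph{Step 1: the $\sigma_j$ are algebraically independent over $\fK(a,\kappa)$.} Let $\mathcal I$ be the ideal of all $M\in\fK[x^{\pm1},y,t]$ with $M(a,\kappa,\sigma)=0$. It is invariant under the substitution $\epsilon_j:(y_j,t_j)\mapsto(-y_j,-t_j)$.

On $E_1\cap\dots\cap E_d$, the square roots in Lemma \ref{contact}(I) define a homomorphism from $\fL$ to the measurable functions modulo null sets. It is injective, as $\fL$ is a field. On this set
\[
\bar a_j=1/a_j,\qquad\bar\kappa_j=\kappa_j,\qquad\bar\sigma_j=1-\sigma_j.
\]
Hence $\mathcal I$ is also invariant under the involution $\varrho:M\mapsto\bar M(x^{-1},y,1-t)$, where the bar conjugates the coefficients.

Now $\varrho\epsilon_j\varrho$ is the substitution $(y_j,t_j)\mapsto(-y_j,2-t_j)$. Composing with $\epsilon_j$ shows that $\mathcal I$ is invariant under $t_j\mapsto t_j\pm2$. For $M\in\mathcal I$, the polynomial $M(a,\kappa,t)\in\fL[t]$ therefore vanishes on $\sigma+2\Z^d$, and so is zero. This proves the assertion.

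\emph{Step 2: the $a_j$ are algebraically independent over $\fK$.} Otherwise take $j$ least such that $M(a_1,\dots,a_j)=0$ for some nonzero $M$ over $\fK$. Put $c=b_jv_j$ and $\eta=v_j/u_j$. Off $E_j$, Lemma \ref{contact}(II) gives $c+\bar c=\eta/(1-\eta)$ and $|a_j|^2=|1-c|^2/(1-\eta)$. So there $|a_j|^2$ agrees with
\[
H=\frac{1-c}{1-\eta}\Big(1+c-\frac{\eta}{1-\eta}\Big)\in\fN .
\]
Conjugate the relation on $(E_1\cap\dots\cap E_{j-1})\setminus E_j$. By \eqref{indep} we get the identity
\[
\bar M(1/a_1,\dots,1/a_{j-1},H/a_j)=0\quad\text{in }\fN.
\]
By the minimality of $j$, this is a nontrivial equation for $H$. So $H$ is algebraic over $\fK(a)$.

However, $c=\kappa_j\sigma_j$ and $\eta=\kappa_j\sigma_j^3/(\kappa_j\sigma_j-1)$. Thus $H$ is a rational function of $\sigma_j$ over $\fK(\kappa_j)$. This rational function equals $1$ at $0$ and equals $0$ at $1/\kappa_j$, so it is not constant. That contradicts Step 1.

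\emph{Step 3.} Suppose $\sum_pM_p(u)v^p=0$, where $p$ ranges over a finite subset of $\Z_+^d$ and the $M_p$ are polynomials over $\fK$, not all zero. Choose $p$ minimal in the coordinatewise order with $M_p\neq0$, and substitute \eqref{uv}. The coefficient of $\sigma^{3p}$ is
\[
M_p(1/a_1,\dots,1/a_d)\prod_j(-\kappa_j/a_j)^{p_j}.
\]
It is nonzero by Step 2, which contradicts Step 1.
\end{proof}

\begin{thm}\label{counter}
For every $n\geq3$ there is $T\in\clt^n(\clh)$, with $\dim\clh<\infty$ and no unimodular eigenvalues, which has a unitary dilation and the following property. For each nonzero polynomial $Q$ there is a polynomial $p$ with
\[
\|p(T)\|>\sup\{|p(z)|:z\in Z(Q)\cap\overline\D^n\}.
\]
For $n=3$, the $T_l$ can be taken nilpotent, with $\dim\clh\leq12$.
\end{thm}

\begin{proof}
Write $z=(\zeta,z')$ with $\zeta=z_1$. For $1\leq j\leq d$ put
\[
\phi_j=\phi(z_{2j},z_{2j+1}),\qquad\psi_j=\psi(z_{2j},z_{2j+1}),\qquad\Phi_j=a_j(\zeta)\phi_j+b_j(\zeta)\psi_j.
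\]
If $n$ is even, also put $\Phi_0=\phi_0=z_n^3$. If $n$ is odd, omit $\Phi_0$, $\phi_0$ and $f_0$ below.

\emph{Step 1: a functional.} Given a polynomial $f$, take its homogeneous part of degree three in $z'$. Average it over the finite group generated by the interchange within each pair $(z_{2j},z_{2j+1})$ and by multiplication of any one pair, or of the unpaired variable, by a cube root of unity. Neither operation increases the supremum norm. The result has the form
\[
f_0(\zeta)\phi_0+\sum_{j=1}^d\big(f_j(\zeta)\phi_j+g_j(\zeta)\psi_j\big),
\]
so $|f_0|+\sum_jN(f_j,g_j)\leq\|f\|_\infty$ on $\T$. Hence
\[
\ell(f)=\int_\T\Big(f_0+\sum_{j=1}^d\big(f_j\,(u_0\circ\gamma_j)+g_j\,(v_0\circ\gamma_j)\big)\Big)dm
\]
extends to a contractive functional on $A(\D^n)$. Put $\Phi_{j,t}(z)=\Phi_j(t\zeta,z')$ for $0<t<1$. These functions have norm at most one, and Lemma \ref{disc}(2) gives
\begin{equation}\label{peak}
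\lim_{t\to1}\ell(\zeta^p\Phi_{j,t})=\int\zeta^p\,dm\qquad(p\geq0).
\end{equation}
In particular $\|\ell\|=1$.

Let $D(\zeta)$ be $\zeta$ times the product of the numerators of the $\gamma_j$. The ideal
\[
\mathcal J=\{f\in\C[z]:\ell(fg)=0\text{ for all }g\in\C[z]\}
\]
contains $D$ and all monomials of degree four in $z'$. So it has finite codimension, and its zeros lie in $\D^n$.

\emph{Step 2: the matrices.} We use a standard compression; compare \cite{CLW}. Represent $\ell$ as $\bar\chi_0\,d\mu_0$, with $\mu_0$ a probability measure on $\T^n$ and $|\chi_0|=1$. In $L^2(\mu_0)$ put
\[
\clh=\overline{\C[z]}\ominus\overline{\mathcal J},\qquad T_l=P_\clh M_{z_l}|_\clh .
\]
Then $\clh$ is finite dimensional, $(M_{z_l})$ is a unitary dilation of $T$, and $\mathcal J$ annihilates $T$. Since $\chi_0\perp\mathcal J$, we have $\ell(f)=\langle f(T)P_\clh1,P_\clh\chi_0\rangle$. Therefore
\begin{equation}\label{dom}
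|\ell(f)|\leq\|f(T)\|.
\end{equation}
If $n=3$, then $D=\zeta^2$ and the $T_l$ are nilpotent. Modulo $\zeta^2$, the polynomials of degrees $0,1,2,3$ in $z'$ form spaces of dimensions $2,4,6,8$. The form $\ell(fg)$ pairs degree $e$ only with degree $3-e$. So $\dim\clh\leq\operatorname{codim}\mathcal J\leq2+4+4+2=12$.

\emph{Step 3: measures on a variety.} Suppose that \eqref{vn} holds with $V=Z(Q)$, where $Q\neq0$. By \eqref{dom} and the Hahn--Banach theorem, $\ell$ is represented by $\bar\chi\,d\mu$, where $|\chi|=1$ and $\mu$ is a probability measure on $Z(Q)\cap\overline\D^n$. By \eqref{peak},
\[
\|\Phi_{j,t}-\chi\|_{L^2(\mu)}^2\leq2-2\re\ell(\Phi_{j,t})\to0.
\]
Since $|\Phi_1(0,z')|\leq a(0)<1$, the maximum principle gives $|\Phi_1|<1$ where $|\zeta|<1$. Thus $|\zeta|=1$ $\mu$-a.e. By \eqref{peak} again, the $\zeta$-marginal of $\mu$ is $m$. So the radial limits of $a_j,b_j$ exist $\mu$-a.e., and $\Phi_j=\chi$ $\mu$-a.e.\ for all $j$.

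Disintegrate $\mu=\int\mu_\zeta\,dm(\zeta)$. For a.e.\ $\zeta$, the measure $\mu_\zeta$ is carried by the zeros of $Q(\zeta,\cdot)$ in
\[
X_\zeta=\{z'\in\overline\D^{n-1}:\text{the }\Phi_j(\zeta,z')\text{ are equal and unimodular}\}.
\]
A combination of $\phi$ and $\psi$ vanishes at $w=-z$. By the maximum principle in each variable, such a combination of norm one has modulus one only on $\T^2$. So $X_\zeta\subseteq\T^{n-1}$. Each ratio $z_{2j+1}/z_{2j}$ takes at most three values on $X_\zeta$, by the description of contact sets. Hence $X_\zeta$ is a union of at most $3\cdot9^d$ circles $\T z'$.

For a polynomial $f$, put $[f](\zeta)=\int f\bar\chi\,d\mu_\zeta$. This function is bounded, and
\[
\int\zeta^pD\,[f]\,dm=\ell(\zeta^pDf)=0\qquad(p\geq0).
\]
Hence $[f]\in\fN$. Set $u_j=[\phi_j]$ and $v_j=[\psi_j]$ for $1\leq j\leq d$. Since $\bar\chi=1/\Phi_j$, this is a dual pair for $(a_j,b_j)$ a.e. Moreover $v_j\neq0$: the function $v_0\circ\gamma_j$ has a pole, so $\ell(\zeta^p\psi_j)\neq0$ for some $p\geq0$. By Lemma \ref{trans}, the $u_j$ and $v_j$ are algebraically independent over $\fK$.

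\emph{Step 4: the contradiction.} Let $Q^\circ$ be a nonzero homogeneous component of $Q$ with respect to $z'$. On a circle $\T z'$, either $Q^\circ(\zeta,\cdot)$ vanishes identically or $Q(\zeta,\cdot)$ has at most $\deg Q$ zeros. So the measures $\nu_\zeta=Q^\circ\bar\chi\,\mu_\zeta$ have finite supports of bounded size.

Let $s\geq0$ be the largest integer such that
\[
\det\big([f_if_kQ^\circ]\big)_{i,k=1}^s\neq0\quad\text{in }\fN
\]
for some monomials $f_1,\dots,f_s$ in $z'$. The number of atoms of a finitely supported measure is the largest size of a nonzero determinant of this kind. There are countably many such determinants, and each vanishes either a.e.\ or on a null set. Therefore $\nu_\zeta$ has exactly $s$ atoms $x_1(\zeta),\dots,x_s(\zeta)$ for a.e.\ $\zeta$.

Suppose $s\geq1$. For a polynomial $g$, let $H_g=([gf_if_kQ^\circ])_{i,k}$. With the invertible matrix $G=(f_i(x_k))_{i,k}$, we have
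\[
H_g=G\operatorname{diag}\big(g(x_k)\nu_\zeta(\{x_k\})\big)G^{t}.
\]
Since $\phi_1$ has no zeros on $X_\zeta$, it follows that
\[
\operatorname{tr}\big(H_{\phi_1}^{-1}H_{\psi_1}\big)=\sum_{k=1}^s\frac{\psi_1(x_k)}{\phi_1(x_k)}.
\]
The left side is in $\fN$ and the right side is real, so this function lies in $\fK$. Off $E_1$ it equals $s\,v_1/u_1$, by Lemma \ref{contact}(II). Hence $v_1/u_1\in\fK$, a contradiction.

Suppose $s=0$, so that $Q^\circ=0$ $\mu$-a.e. The $n$ polynomials $\zeta,\phi_j,\psi_j$ form a transcendence basis of $\C(z)$. Take an equation of least degree for $Q^\circ$ with coefficients in the ring they generate. Its constant term gives a nonzero polynomial $M$ such that
\[
Q^\circ\ \text{ divides }\ M(\zeta,\phi_0,\phi_1,\psi_1,\dots,\phi_d,\psi_d).
\]
Passing to a homogeneous component, we may assume that $M$ is homogeneous in the variables other than $\zeta$. For a.e.\ $\zeta$ outside $E_1\cup\dots\cup E_d$, Lemma \ref{contact}(II) gives
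\[
\phi_0=\chi,\qquad\phi_j=\chi u_j,\qquad\psi_j=\chi v_j\quad(1\leq j\leq d)\qquad\mu_\zeta\text{-a.e.}
\]
By \eqref{indep}, $M(\zeta,1,u_1,v_1,\dots,u_d,v_d)=0$ in $\fN$, with the entry $1$ omitted when $n$ is odd. This is a nontrivial relation over $\fK$, again a contradiction.
\end{proof}

\begin{rem}
The construction also gives a solvable Carath\'eodory--Fej\'er problem on $\D^3$ with no rational solution. Ask for $f$ in the closed unit ball of $H^\infty(\D^3)$ with the same Taylor coefficients as $\Phi_1$ up to total degree four. The symmetric cubic part in $(z_2,z_3)$ of any solution is $a\phi+b\psi$ for some extremal pair $(a,b)$ in the proof of Lemma \ref{disc}. If $f$ were rational, then $a/b$ would be rational. But Step 1 of Lemma \ref{trans}, applied with $(u_1,v_1)=(u_0,v_0)$, shows that $a/b$ is transcendental over $\fK$.
\end{rem}

Among tuples of matrices with an isometric dilation, those which dilate over a distinguished curve form a dense subset by Theorem \ref{interior}. By Theorem \ref{counter} this subset is proper, even after unimodular eigenvalues are excluded. We do not have an intrinsic description of it.

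\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Distinguished varieties}, Acta Math. 194 (2005), 133--153.

\bibitem{An} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{Ar} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. 128 (1972), 271--308.

\bibitem{BLTT} J. A. Ball, W. S. Li, D. Timotin and T. T. Trent, \emph{A commutant lifting theorem on the polydisc}, Indiana Univ. Math. J. 48 (1999), 653--675.

\bibitem{BSV} J. A. Ball, C. Sadosky and V. Vinnikov, \emph{Scattering systems with several evolutions and multidimensional input/state/output systems}, Integral Equations Operator Theory 52 (2005), 323--393.

\bibitem{BD} S. Barik and B. K. Das, \emph{Isometric dilations of commuting contractions and Brehmer positivity}, Complex Anal. Oper. Theory 16 (2022), Paper No. 69.

\bibitem{BDHS} S. Barik, B. K. Das, K. J. Haria and J. Sarkar, \emph{Isometric dilations and von Neumann inequality for a class of tuples in the polydisc}, Trans. Amer. Math. Soc. 372 (2019), 1429--1450.

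\bibitem{BDS} S. Barik, B. K. Das and J. Sarkar, \emph{Isometric dilations and von Neumann inequality for finite rank commuting contractions}, Bull. Sci. Math. 165 (2020); arXiv:1804.05621.

\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{CLW} B. Cole, K. Lewis and J. Wermer, \emph{Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992), 235--254.

\bibitem{DP} B. K. Das and S. Panja, \emph{Isometric dilation and Sarason's commutant lifting theorem in several variables}, arXiv:2301.09153.

\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, \emph{Cyclic vectors and invariant subspaces for the backward shift operator}, Ann. Inst. Fourier (Grenoble) 20 (1970), 37--76.

\bibitem{GKVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, \emph{Classes of tuples of commuting contractions satisfying the multivariable von Neumann inequality}, J. Funct. Anal. 256 (2009), 3035--3054.

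\bibitem{Le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{Pal} S. Pal, \emph{Distinguished varieties in the polydisc and dilation of commuting contractions}, arXiv:2205.00540.

\bibitem{Par} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. 34 (1970), 481--490.

\bibitem{SV} E. Shamovich and V. Vinnikov, \emph{Dilations of semigroups of contractions through vessels}, arXiv:1605.01675.

\bibitem{Var} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. 16 (1974), 83--100.

\end{thebibliography}
\end{document}
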